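\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title[Trace Formulas for Triangle Groups]{A Short Proof of the Trace Formulas for Complex Hyperbolic Triangle Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Pratoussevitch's formulas for the traces in a group
generated by three complex reflections of the complex hyperbolic plane.

The polar vectors can be chosen so that each vertex of the triangle carries
one third of the angular invariant. The winding number in the combinatorial
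formula then appears by its definition, and no combinatorial lemma on words is
needed. The recursive formula is the trace of a single factorised matrix
identity. Both arguments also apply to complex $\mu$-reflections.
\end{abstract}

\maketitle

\section{Introduction}

We consider traces in the subgroups of $\SU(2,1)$ that arise from triangles in
the complex hyperbolic plane. By a {\it triangle\/} we mean three complex
geodesics, which may meet, be asymptotic or be ultra-parallel. Its
{\it triangle group\/} is generated by the complex reflections of order two in
these geodesics. The angles or distances between the sides are recorded by three
numbers $r_1,r_2,r_3$, and there is one further parameter, the
{\it angular invariant\/}~$\al$.

\medskip
Trace formulas for ideal triangle groups were found by Hanna Sandler~\cite{S}.
Anna Pratoussevitch~\cite{Pr} extended them to general triangles. Her main
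theorem writes the trace of a word as a Laurent polynomial in $e^{i\al}$, with
one term for each subword. The exponent of $e^{i\al}$ in this term is the
winding number of the subword. From this she derived a recursion for the
traces. A later account is given in the survey by John Parker~\cite{Pa}.

\medskip
The purpose of this note is to simplify the proofs of the combinatorial formula
(theorem~\ref{comb}) and of the recursive formula (theorem~\ref{rec}). As
in~\cite{Pr}, we expand a product of reflections into products of projections.
The remaining task is to identify the phase of each term, and the earlier proofs
do this by analysing closed paths on a triangle. We make this analysis
unnecessary. The winding number is defined by giving a step around the triangle
the weight $\pm\frac13$, and we choose the polar vectors so that the same step has
the phase $\pm\frac{\al}{3}$. The two sides of the formula then agree factor by
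factor. The recursion becomes independent of the combinatorial formula, and it
holds for the matrices themselves.

\medskip
The note is arranged as follows:
In section~\ref{triangles} we choose the polar vectors, and in
section~\ref{winding} we define the functions of words that occur in the
formulas. Sections~\ref{sec-comb} and~\ref{sec-rec} contain the two theorems.
Section~\ref{examples} gives examples and section~\ref{mu} treats
$\mu$-reflections. In section~\ref{history} we compare the proofs with the earlier
ones and give the sources of the ideas. No result from the literature is used.

\section{Complex Hyperbolic Triangles and Polar Vectors}
\label{triangles}

In this section we fix notation and prove the only lemma of the note.
Indices $k$ are read modulo~$3$, and $0^0=1$.

\medskip
{\bf Reflections:}
The space $\C^{2,1}$ is $\C^3$ with a Hermitian form $\ip{\cdot}{\cdot}$ of
signature $(2,1)$, linear in the first variable. A triangle is given by polar
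vectors $c_1,c_2,c_3\in\C^{2,1}$ with $\ip{c_k}{c_k}=1$. The projection onto the
line $\C c_k$ and the complex reflection in the $k$-th side are
$$P_k(z)=\ip{z}{c_k}\,c_k\qquad\text{and}\qquad\iota_k=-\id+2P_k.$$
Neither changes when $c_k$ is multiplied by a complex number of modulus one.

\medskip
{\bf Angular invariant:}
Write $\ip{c_{k-1}}{c_{k+1}}=r_ke^{i\theta_k}$ with $r_k\geqslant0$. The angular
invariant $\al$ is the argument of the product of these three numbers. We fix a
real value of $\al$ and choose the real numbers $\theta_k$ so that
$$\theta_1+\theta_2+\theta_3=\al.$$
(If some $r_k$ vanishes, then $\theta_k$ is free, and $\al$ may be any real
number.)

\begin{lem}
\label{thirds}
The polar vectors can be chosen so that
$\ip{c_{k-1}}{c_{k+1}}=r_ke^{i\al/3}$ for $k=1,2,3$.
\end{lem}

\begin{proof}
Replacing $c_2$ by $e^{is}c_2$ and $c_3$ by $e^{it}c_3$ turns
$(\theta_1,\theta_2,\theta_3)$ into $(\theta_1+t-s,\ \theta_2-t,\ \theta_3+s)$.
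Choose $t$ and $s$ to make the last two entries equal to $\al/3$. The sum is still
$\al$, so the first entry is $\al/3$ too.
\end{proof}

We keep this choice from now on.

\section{Words and Winding Numbers}
\label{winding}

In this section we recall the definitions of~\cite{Pr}.

\medskip
A {\it word\/} is a sequence $a=(a_1,\dots,a_n)$ in $\{1,2,3\}$. We put
$\iota_a=\iota_{a_1}\cdots\iota_{a_n}$ and $\tau_a=\trace\iota_a$.
Let $\chi(x)\in\{-1,0,1\}$ be the residue of $x\in\Z$ modulo~$3$. Let
$\psi_k(x,y)$ be $1$ if $\{x,y\}=\{k-1,k+1\}$ and $0$ otherwise. For a word
$b=(b_1,\dots,b_m)$ set $b_{m+1}=b_1$ and
$$
  u_k(b)=\sum_{j=1}^m\psi_k(b_j,b_{j+1}),\qquad
  w(b)=\frac13\sum_{j=1}^m\chi(b_{j+1}-b_j).
$$
The {\it winding number\/} $w(b)$ is an integer, because the last sum is
congruent to $\sum_j(b_{j+1}-b_j)=0$ modulo~$3$. For a subset $S$ of
$[n]=\{1,\dots,n\}$, the numbers $u_k(S)$ and $w(S)$ are those of the subword of
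$a$ in the positions~$S$. They vanish for $S=\varnothing$.

\medskip
In this notation lemma~\ref{thirds} reads
\begin{equation}
\label{step}
  \ip{c_y}{c_x}
  =r_1^{\psi_1(x,y)}r_2^{\psi_2(x,y)}r_3^{\psi_3(x,y)}\,e^{i\al\chi(y-x)/3}
  \qquad\text{for all }x,y\in\{1,2,3\}.
\end{equation}
Indeed, for $y=x+1$ this is the lemma, for $y=x-1$ it is the complex conjugate of
the lemma, and for $y=x$ both sides are~$1$.

\section{Combinatorial Trace Formula}
\label{sec-comb}

We can now prove the main theorem of~\cite{Pr}.

\begin{thm}[{\cite[Theorem~4]{Pr}}]
\label{comb}
For every triangle and every word $a$ of length~$n$,
$$
  \tau_a=(-1)^n\Bigl(2+\sum_{S\subset[n]}(-2)^{|S|}\,
  r_1^{u_1(S)}r_2^{u_2(S)}r_3^{u_3(S)}\,e^{i\al w(S)}\Bigr).
$$
Thus $\tau_a=(-1)^n\bigl(2+\sum_{w\in\Z}q_we^{i\al w}\bigr)$, where the coefficients
$$
  q_w=\sum_{S\subset[n],\ w(S)=w}(-2)^{|S|}\,r_1^{u_1(S)}r_2^{u_2(S)}r_3^{u_3(S)}
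$$
do not depend on $\al$.
\end{thm}

\begin{proof}
For a non-empty word $b$, the product $P_{b_1}\cdots P_{b_m}$ takes its values in
the line $\C c_{b_1}$, so its trace is the factor by which it
multiplies~$c_{b_1}$. Using $P_x(c_y)=\ip{c_y}{c_x}c_x$ and then adding the
exponents in~\eqref{step}, we get
\begin{equation}
\label{loop}
  \trace(P_{b_1}\cdots P_{b_m})
  =\prod_{j=1}^m\ip{c_{b_{j+1}}}{c_{b_j}}
  =r_1^{u_1(b)}r_2^{u_2(b)}r_3^{u_3(b)}\,e^{i\al w(b)}.
\end{equation}
Now multiply out $(-1)^n\iota_a=(\id-2P_{a_1})\cdots(\id-2P_{a_n})$ and take
traces. By~\eqref{loop}, each non-empty $S\subset[n]$ contributes its term in the
stated sum. The empty set contributes $\trace\id=3$, which is its term plus~$2$.
\end{proof}

\section{Recursive Trace Formula}
\label{sec-rec}

In this section we prove the recursion, without using theorem~\ref{comb}.

\medskip
For a word $T=(x,y,z)$ of length three let
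$$
  v_k=\psi_k(x,y)+\psi_k(y,z)-\psi_k(x,z),\qquad
  \lambda=r_1^{v_1}r_2^{v_2}r_3^{v_3}\,e^{i\al w(T)},\qquad
  \be=2\lambda-1.
$$
As in~\cite{Pr}, the recursion only makes sense when $\be$ is defined. This
excludes just the case where $x,y,z$ are distinct and $r_y=0$. We write words
next to each other to denote concatenation.

\begin{thm}
\label{rec}
We have
$$(\id+\iota_x)(\iota_y-\be\id)(\id+\iota_z)=0.$$
Consequently, for every word $b$,
$$
  \tau_{bxyz}=-(\tau_{bxy}+\tau_{byz}+\tau_{by})
              +\be\,(\tau_{bxz}+\tau_{bx}+\tau_{bz}+\tau_b).
$$
\end{thm}

\begin{proof}
Since $3w(T)=\chi(y-x)+\chi(z-y)-\chi(z-x)$, equation~\eqref{step} gives
$\ip{c_z}{c_y}\ip{c_y}{c_x}=\lambda\ip{c_z}{c_x}$. This says that
\begin{equation}
\label{triple}
  P_xP_yP_z=\lambda P_xP_z,
\end{equation}
and so $P_x\iota_yP_z=\be P_xP_z$. Substituting $2P_x=\id+\iota_x$ and
$2P_z=\id+\iota_z$ gives the first identity. For the second, multiply the first
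by $\iota_b$ on the left, expand and take traces.
\end{proof}

\begin{rem}
The second identity is \cite[Theorem~7]{Pr} for the word $a=bxyz$. In the
notation used there, the seven words on the right are, in order,
$\delta a$, $\delta''a$, $\delta\delta''a$, $\delta'a$, $\delta\delta'a$,
$\delta'\delta''a$ and $\delta\delta'\delta''a$.
\end{rem}

\section{Examples}
\label{examples}

Put $\zeta=e^{i\al/3}$. The closed path of the word $b=(1,2,1,2,3,3)$ has six
steps, and the product in~\eqref{loop} is
$$
  r_3\zeta\cdot r_3\zeta^{-1}\cdot r_3\zeta\cdot r_1\zeta\cdot1\cdot r_2\zeta
  =r_1r_2r_3^3\,e^{i\al}.
$$
The backward step and the repeated letter need no special treatment.

\medskip\noindent
Theorem~\ref{comb} gives the initial values of the recursion,
$$
  \tau_\varnothing=\tau_{kk}=3,\qquad\tau_k=-1,\qquad
  \tau_{k-1,k+1}=\tau_{k+1,k-1}=4r_k^2-1.
$$
For $a=(1,2,3)$ it gives
$$\tau_{123}=8r_1r_2r_3e^{i\al}-4(r_1^2+r_2^2+r_3^2)+3.$$
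For $r_2\ne0$, theorem~\ref{rec} gives the same value in the form
$3-4r_1^2-4r_3^2+4r_2^2\be$, where $\be=2r_1r_2^{-1}r_3e^{i\al}-1$.

\section{Complex $\mu$-Reflections}
\label{mu}

In this section the generators are $\iota_k=\id+(\mu_k-1)P_k$ with $|\mu_k|=1$,
and $\iota_a$ and $\tau_a$ are formed with these. Equations~\eqref{loop}
and~\eqref{triple} involve only the projections, so they still apply. The first
formula below is \cite[Theorem~10]{Pr}.

\begin{thm}
For every word $a$ of length $n$,
$$
  \tau_a=2+\sum_{S\subset[n]}\Bigl(\prod_{j\in S}(\mu_{a_j}-1)\Bigr)
  r_1^{u_1(S)}r_2^{u_2(S)}r_3^{u_3(S)}\,e^{i\al w(S)}.
$$
With $\lambda$ as in section~\ref{sec-rec} and $\gamma=1+(\mu_y-1)\lambda$, every
word $b$ satisfies
$$
  \tau_{bxyz}=\tau_{bxy}+\tau_{byz}-\tau_{by}
              +\gamma\,(\tau_{bxz}-\tau_{bx}-\tau_{bz}+\tau_b).
$$
\end{thm}

\begin{proof}
For the first formula multiply out $\iota_a$ and apply~\eqref{loop}. The empty set
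again contributes~$3$. By~\eqref{triple} we have $P_x\iota_yP_z=\gamma P_xP_z$, hence
$$\iota_b(\iota_x-\id)(\iota_y-\gamma\id)(\iota_z-\id)=0.$$
The trace of this equation is the second formula.
\end{proof}

\begin{rem}
The proof of the first formula allows a different multiplier in each position. It
therefore also covers words that contain inverses of the generators.
\end{rem}

\section{History and Comparison}
\label{history}

In this section we say what is taken from earlier work and what has been removed.

\begin{enumerate}
\item The combinatorial formula.

\smallskip\noindent
The formula is due to Sandler~\cite{S} for ideal triangles and to
Pratoussevitch~\cite{Pr} in general. The expansion over subsets and the first
equality in~\eqref{loop} are taken from~\cite{Pr}. The saving is in the second
equality. In~\cite{Pr} it is obtained by rewriting cyclic words with two moves.
One has to know that the moves preserve the winding number, that they preserve the
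argument of the product, and that they bring every cyclic word to a power of
$(1,2,3)$. The treatment in~\cite{Pa} instead counts the steps of each kind in a
word and uses a balance relation between these counts. Either way one proves a
statement about words of arbitrary length. Here that statement is replaced by
lemma~\ref{thirds}, which concerns three real numbers.

\medskip
\item The recursive formula.

\smallskip\noindent
In~\cite{Pr}, following~\cite{S}, it is deduced from the combinatorial formula.
The deduction takes three successive differences of the sum over subsets, and
uses two propositions on the behaviour of $w$ and $u_k$ when a letter is deleted.
All of this is replaced by~\eqref{triple}, and the conclusion is strengthened to an
identity of matrices.

\medskip
\item The choice of polar vectors.

\smallskip\noindent
Changing the phases of polar vectors is a standard device, see for instance the
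discussion of cyclic products in Vladimir Popov's lectures~\cite{Po}. Polar
vectors whose three products have equal phases were used for equilateral
triangles by G.~D.~Mostow~\cite{M}, and later by John Parker and Julien
Paupert~\cite{PP}. We claim no novelty for this normalisation. The point of the
present note is that, for an arbitrary triangle, it matches the definition of the
winding number step by step.
\end{enumerate}

\end{document}
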